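\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\RT}{\mathcal{R}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\MVal}{\mathbf{MVal}}
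\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Klain--Schneider functions of products and convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the Alesker product and the Bernig--Fu convolution with an arbitrary smooth, translation invariant valuation act on Klain--Schneider functions. Brauner, Hofst\"atter, and Ortega-Moreno did this for even valuations of degree and codegree one, respectively. The general action combines a Radon type transform with a directional Hilbert transform. The singular part cannot be avoided: apart from two extremal cases, the action is given by integration against measures if and only if the smooth factor is even. For Minkowski valuations, we obtain the kernels of all powers of the Lefschetz integration operator in closed form.
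\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Scalar valued valuations}

Let $\K(\R^n)$, $n\geq 2$, be the set of convex bodies in $\R^n$. A map $\varphi:\K(\R^n)\to\mathbb{C}$ is a \emph{valuation} if
\[
\varphi(K)+\varphi(L)=\varphi(K\cup L)+\varphi(K\cap L)
\]
for all $K,L$ with convex union. The continuous, translation invariant valuations form a Banach space $\Val=\bigoplus_{i=0}^n\Val_i$, graded by the degree of homogeneity. The dense subspace $\Val^\infty$ of smooth vectors for the action of $\mathrm{GL}(n)$ carries two commutative multiplications, the \emph{Alesker product} $\varphi\cdot\psi$ and the \emph{Bernig--Fu convolution} $\varphi\ast\psi$ (see \cite{Alesker2004,BernigFu}). Both remain defined if only one factor is smooth. The simplest instances are Alesker's \emph{Lefschetz operators} \cite{Alesker2003}: up to normalization, $\LL$ is the product with the mean width and $\Lambda$ is the convolution with the surface area.

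This article describes both multiplications in terms of restrictions to subspaces. We write $\Gr_{n,k}$ for the Grassmannian, $\S(E)$ for the unit sphere of a subspace $E$, and $\Fl_{n,k}=\{(E,u):E\in\Gr_{n,k},\,u\in\S(E)\}$. Moreover, $x|E$ is the orthogonal projection, $\pr_Ex=(x|E)/\norm{x|E}$, and $E\vee u=E+\R u$. We integrate against the invariant probability measure on Grassmannians, against Hausdorff measure on spheres, and against their combination on $\Fl_{n,k}$.

By a theorem of McMullen \cite{McMullen1980}, for $\varphi\in\Val_i$ with $i\leq n-1$ and $E\in\Gr_{n,i+1}$,
\[
\varphi(K)=\int_{\S(E)}\KS_\varphi(E,u)\,S_i^E(K,du),\qquad K\in\K(E).
\]
Here $S_i^E$ is the surface area measure in $E$, and the continuous function $\KS_\varphi(E,\cdot)$ is unique if it is \emph{centered}, that is, orthogonal to linear functions. The \emph{Klain--Schneider function} $\KS_\varphi\in C(\Fl_{n,i+1})$ was introduced in \cite{BHO}. It determines $\varphi$ by the theorems of Klain \cite{Klain2000} and Schneider \cite{Schneider1996}. We extend $\KS_\varphi(E,\cdot)$ to a $1$-homogeneous function on $E$, and we write $\equiv$ for equality up to a linear function.

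Extending formulas of Schuster and Wannerer \cite{SW2015} for even valuations, Brauner, Hofst\"atter, and Ortega-Moreno proved the following.

\begin{thm*}[\cite{BHO}]
Let $1\leq i\leq n-1$ and $\varphi\in\Val_i$. With explicit constants $a_{n,i},b_{n,i}>0$,
\begin{align*}
\KS_{\LL\varphi}(E,u)&=a_{n,i}\int_{\{F\in\Gr_{n,i+1}:\,F\subseteq E\}}\KS_\varphi(F,u|F)\,dF&&\text{if } i<n-1,\\
\KS_{\Lambda\varphi}(E,u)&\equiv b_{n,i}\int_{\{F\in\Gr_{n,i}:\,F\supseteq E\cap u^\perp\}}\KS_\varphi(F\vee u,\pr_{F^\perp}u)\,dF&&\text{if } i>1.
\end{align*}
\end{thm*}

They also obtained such Radon type transforms for the product with an \emph{even} smooth valuation of \emph{degree one} and for the convolution with an \emph{even} smooth valuation of \emph{codegree one} \cite[Remarks~3.5 and~3.7]{BHO}. Evenness is essential to their arguments, which use Crofton measures. It excludes, for example, the operators
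\[
(\Lambda_A\varphi)(K)=\frac{d}{dt}\Big|_{t=0^+}\varphi(K+tA)
\]
with non-symmetric $A$, which occur in the mixed hard Lefschetz theorem \cite{BKW}.

Our first result removes the restrictions on both parity and degree. Its statement needs a substitute for Crofton measures. For a measure $\nu$ on a sphere, put
\[
(\rC\nu)(y)=\int\gamma(\langle x,y\rangle)\,\nu(dx),\qquad \gamma(t)=\frac{\abs{t}}{4}+\frac{\ii}{2\pi}\,t\log\abs{t},
\]
where $\ii=\sqrt{-1}$. If $\nu$ is centered, then $\rC\nu$ is $1$-homogeneous. We call $m\in C^\infty(\Fl_{n,j+1})$ a \emph{Crofton function} of $\psi\in\Val_j^\infty$ if each $m(L,\cdot)$ is centered and
\begin{equation}\label{eq:Crofton}
\psi=\int_{\Gr_{n,j+1}}\psi^L\,dL,\qquad \psi^L(K)=\int_{\S(L)}[\rC m(L,\cdot)](u)\,S_j^L(K|L,du).
\end{equation}
Every $\psi\in\Val_j^\infty$ with $1\leq j\leq n-1$ has a Crofton function, which can be taken even in $v\in\S(L)$ if $\psi$ is even (Proposition~\ref{Crofton_exists}). For a $1$-homogeneous function $g$ and a unit vector $w$, let
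\[
\rP_w=\tfrac12(\Id+\ii\,\rH_w),\qquad (\rH_wg)(y)=\frac1\pi\,\mathrm{p.v.}\!\int_\R g(y-tw)\,\frac{dt}{t},
\]
where the Hilbert transform $\rH_w$ is regularized at infinity as in \eqref{eq:Hilbert} below. Finally, if $\dim E+\dim N\leq n$, then $[E,N]$ is the volume of the parallelepiped spanned by orthonormal bases of $E$ and $N$. Otherwise, $[E,N]=[E^\perp,N^\perp]$.

\begin{thmintro}\label{thmA}
Let $1\leq i,j\leq n-1$, let $\varphi\in\Val_i$, and let $m$ be a Crofton function of $\psi\in\Val_j^\infty$. For $(L,v)\in\Fl_{n,j+1}$, write $N=L^\perp\vee v$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $i+j<n$, then on $\Fl_{n,i+j+1}$,
\[
\KS_{\varphi\cdot\psi}(E,u)\equiv\int_{\Fl_{n,j+1}}[E,N]\,\big[\rP_w\KS_\varphi(E\cap N,\cdot)\big]\big(u|(E\cap N)\big)\,m(L,v)\,d(L,v),
\]
where $w=\pr_{E\cap N}v$.
\item If $i+j\geq n$, then on $\Fl_{n,i+j-n+1}$,
\[
\KS_{\varphi\ast\psi}(E,u)\equiv\int_{\Fl_{n,j+1}}[E,N]\,\big[\rP_{-z}\KS_\varphi(E+N,\cdot)\big](u_N)\,m(L,v)\,d(L,v),
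\]
where $z=\pr_{E^\perp\cap L}v$ and $u_N$ is the vector in $(E+N)\cap N^\perp$ with $u_N|E=u$.
\end{enumerate}
If $m$ is even, then $\rP_w$ and $\rP_{-z}$ can be replaced by $\frac12\Id$. The identities hold pointwise if $m$ is even or $\varphi$ is smooth. In general, they hold in the sense of distributions.
\end{thmintro}

This covers all non-trivial degrees. Indeed, $\varphi\cdot\psi=0$ for $i+j>n$ and $\varphi\ast\psi=0$ for $i+j<n$. For $i+j=n$, the product is the volume multiplied by the number $\varphi\ast\psi(-\,\cdot\,)$.

For even $\psi$, Theorem~\ref{thmA} gives a Radon type transform as in \cite{BHO}. One might hope for a formula of this kind, free of singular integrals, for every $\psi$. Our second result shows that there is none and identifies exactly where it fails.

\begin{thmintro}\label{thmB}
Let $1\leq i,j\leq n-1$ and $\psi\in\Val_j^\infty$. For $\varphi\in\Val_i$, set $\rT\varphi=\varphi\cdot\psi$ if $i+j<n$, and $\rT\varphi=\varphi\ast\psi$ if $i+j\geq n$. The following are equivalent:
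\begin{enumerate}[label=\upshape(\alph*)]
\item There is $C>0$ with $\norm{\KS_{\rT\varphi}}_\infty\leq C\norm{\KS_\varphi}_\infty$ for all $\varphi\in\Val_i$.
\item For each flag $(E,u)$, there is a finite complex measure $\mu$ on $\Fl_{n,i+1}$ such that $\KS_{\rT\varphi}(E,u)=\int\KS_\varphi\,d\mu$ for all $\varphi\in\Val_i$.
\item $\psi$ is even, or $i=n-1$, or $i+j=n$.
\end{enumerate}
If $\varphi$ is restricted to odd valuations, then {\upshape(a)} and {\upshape(b)} hold for every $\psi$.
\end{thmintro}

The operator $\Lambda_A$ is the convolution with $\int h_A\,dS_{n-1}(\cdot)$, where $h_A$ is the support function. This valuation is even precisely when $A$ has a center of symmetry. Hence we obtain the following.

\begin{cor*}
Let $2\leq i\leq n-2$, and let $A$ be a convex body with smooth, positively curved boundary. Then $\Lambda_A$ acts on the Klain--Schneider functions of $\Val_i$ by integration against measures if and only if $A$ is centrally symmetric.
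\end{cor*}

The proof of Theorem~\ref{thmA} combines the lifting formula for mixed area measures of \cite{BHO} with Alesker's Fourier transform \cite{Alesker2011}. The lifting formula restricts measures to half-spheres, and the Fourier transform turns this restriction into $\rP_w$. This point of view is inspired by Faifman and Wannerer \cite{FW}, who describe the operations on smooth valuations by homogeneous currents. Theorem~\ref{thmB} rests on a variant of the fact that faces of zonoids are centrally symmetric.

\subsection*{Minkowski valuations}

Let $\MVal_i$ be the set of continuous, translation invariant, rotation equivariant, $i$-homogeneous maps $\Phi:\K(\R^n)\to\K(\R^n)$ that are valuations for Minkowski addition. For $1\leq i\leq n-1$, each such $\Phi$ has a unique centered, zonal \emph{generating function} $f_\Phi\in L^1(\S^{n-1})$ with $h_{\Phi K}=S_i(K,\cdot)\ast f_\Phi$ (see \cite{SW2018,Dorrek}). Here $\ast$ is the spherical convolution. The operator $\LL$ acts by $f_{\LL\Phi}=f_\Phi\ast\rho_i$. The second main result of \cite{BHO} states that, up to a linear function, $\rho_i$ is positive, smooth off one pole, and a solution of a Legendre type equation. We complement this by a closed formula for all powers of $\LL$.

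\begin{thmintro}\label{thmC}
Let $i,k\geq1$ and $i+k\leq n-1$. There is $c>0$ such that for all $\Phi\in\MVal_i$,
\[
f_{\LL^k\Phi}=c\,f_\Phi\ast\rho_{i,k}(\langle e_n,\cdot\rangle),\qquad \rho_{i,k}(t)=\int_0^\infty\frac{r^{i-1}\,dr}{(1-2rt+r^2)^{(n-k)/2}}.
\]
The function $\rho_{i,k}$ is analytic on $[-1,1)$, it is strictly positive together with all its derivatives, and
\begin{equation}\label{eq:ODE}
(1-t^2)\rho_{i,k}''-(n-k+1)\,t\,\rho_{i,k}'-i(n-i-k)\rho_{i,k}=0.
\end{equation}
\end{thmintro}

The multipliers of $\LL^k$ are known \cite{BPSW}, and Goodey, Hug, and Weil \cite{GHW} gave an equivalent description by Fourier operators. What we add is the kernel, which comes from reading $\LL^k$ as a Riesz potential.

\subsection*{Organization of the article}

Section~\ref{sec:Fourier} collects the results that we use and relates the Fourier transform to Klain--Schneider functions. Theorems~\ref{thmA}, \ref{thmB}, and~\ref{thmC} are proved in Sections~\ref{sec:action}, \ref{sec:measure}, and~\ref{sec:Minkowski}, respectively. Two computations with the Hilbert transform are deferred to Appendix~\ref{sec:appendix}.

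\section{Mixed volumes and the Fourier transform}\label{sec:Fourier}

In this section, we compute the Klain--Schneider function of the Fourier transform of a mixed volume and deduce that Crofton functions exist. Our reference for mixed volumes and mixed area measures is \cite[Chapters~4 and~5]{Schneider2014}.

We write $p_E$ for the orthogonal projection onto $E$ and $u^+=\{x:\langle x,u\rangle>0\}$, and we identify measures on spheres with their densities. A \emph{smooth body} is a convex body with $C^\infty$ boundary of positive curvature. The support functions of smooth bodies span $C^\infty(\S^{n-1})$. The map $\varphi\mapsto\KS_\varphi$ from $\Val_i$ to $C(\Fl_{n,i+1})$ is bounded and commutes with rotations. In particular, smooth valuations have smooth Klain--Schneider functions.

\subsection{Mixed volumes}

For a family $\cA=(A_1,\ldots,A_r)$ of convex bodies and a subspace $E$ of dimension $d\geq r$, we use the normalizations
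\[
\alpha^E_\cA(K)=\frac{d!}{(d-r)!}\,V^E(K^{[d-r]},\cA|E)\qquad\text{and, if } d=r+1,\qquad \sigma^E_\cA=r!\,S^E(\cA|E,\cdot).
\]
In the latter case, $\alpha^E_\cA(K)=\int h_K\,d\sigma^E_\cA$. We omit the superscript if $E=\R^n$. For smooth bodies, $\alpha^E_\cA$ is a smooth valuation and $\sigma^E_\cA$ is a smooth centered function. If $p:E\to E'$ is a linear isomorphism, the bodies in $\cA$ lie in $E$, and $f$ is $1$-homogeneous, then
\begin{equation}\label{eq:linear}
\int_{\S(E')}f\,d\sigma^{E'}_{p\cA}=\abs{\det p}\int_{\S(E)}f(p^{-T}v)\,\sigma^E_\cA(dv).
\end{equation}

\begin{thm}[\cite{Knoerr}]\label{Knoerr}
Let $0\leq j\leq n-1$. Every element of $\Val_j^\infty$ is a finite linear combination of valuations $\alpha_\cA$, where $\cA$ consists of one smooth body and $n-j-1$ ellipsoids.
\end{thm}

The valuation $\alpha_\cA$ is the coefficient of $t_1\cdots t_r$ in $\mu_{t_1A_1+\cdots+t_rA_r}$, where $\mu_A=\vol(\cdot+A)$. Therefore, the two multiplications are determined by
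\begin{equation}\label{eq:mult}
(\varphi\cdot\mu_A)(K)=\int_{\R^n}\varphi(K\cap(x-A))\,dx,\qquad(\varphi\ast\mu_A)(K)=\varphi(K+A).
\end{equation}
In particular, $\alpha_\cA\ast\alpha_\cB=\alpha_{(\cA,\cB)}$, and both multiplications by a fixed smooth valuation are bounded operators on $\Val$.

Let $W$ be a subspace and $Q$ a unit cube in $W^\perp$. The \emph{pushforward} $p_{W\ast}\varphi$ assigns to $K\in\K(W)$ the coefficient of $t^{n-\dim W}$ in $\varphi(K+tQ)$. We have $p_{W\ast}\alpha_\cA=\alpha^W_\cA$. Considering the facets of $K+tQ$ shows that for subspaces $P\subseteq W$ of the appropriate dimension,
\begin{equation}\label{eq:push}
\KS_{p_{W\ast}\varphi}(P,\cdot)\equiv\KS_\varphi(P\oplus W^\perp,\cdot)|_P.
\end{equation}

Next, we state the lifting formula of \cite{BHO}, polarized and in our normalization. For balls as reference bodies, it goes back to Goodey, Kiderlen, and Weil \cite{GKW}.

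\begin{thm}[{\cite[Theorem~2.8]{BHO}}]\label{lifting}
Let $L\subseteq E$ be subspaces of dimensions $j+1$ and $i+j+1$, where $i\geq1$ and $j\geq0$. If $\cB$ is a family of $j$ convex bodies in $L$ and $\cA$ is a family of $i$ smooth bodies, then
\[
\sigma^E_{(\cA,\cB)}=\int_{\S(L)}\one_{v^+}\,\sigma_\cA^{(E\cap L^\perp)\vee v}\ \sigma^L_\cB(dv).
\]
\end{thm}

\subsection{The Fourier transform}

The following theorem is due to Alesker. We refer to \cite{FW} for another proof and to \cite{KW} for the sign convention in (v).

\begin{thm}[\cite{Alesker2011}]\label{Fourier}
On every Euclidean space of dimension $n$, there is a continuous linear automorphism $\FF$ of $\Val^\infty$ that maps $\Val_i^\infty$ onto $\Val_{n-i}^\infty$ and has the following properties:
\begin{enumerate}[label=\upshape(\roman*)]
\item $(\FF^2\varphi)(K)=\varphi(-K)$.
\item $\FF(\varphi\cdot\psi)=\FF\varphi\ast\FF\psi$.
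\item $\FF(\varphi|_E)=p_{E\ast}\FF\varphi$ for every subspace $E$.
\item $\FF(\varphi\circ g)=\abs{\det g}\,(\FF\varphi)\circ g^{-T}$ for $g\in\mathrm{GL}(n)$.
\item If $n=2$ and $l\in\mathbb{Z}$, then $\FF$ multiplies $K\mapsto\int e^{\ii l\theta}S_1(K,d\theta)$ by $\ii^{\abs{l}}$.
\end{enumerate}
\end{thm}

For a family $\cA$ of $i$ smooth bodies, put $\beta_\cA=\FF\alpha_\cA$. These valuations span $\Val_i^\infty$, and (i)--(iv) imply
\begin{equation}\label{eq:beta}
\beta_\cA\cdot\beta_\cB=\beta_{(\cA,\cB)},\qquad\beta_\cA|_E=\FF\alpha_\cA^E,\qquad\beta_\cA\circ g=\beta_{g^T\cA}.
\end{equation}

Let $\nu\in C^\infty(\S^{n-1})$ be centered. Then $\nu$ lies in the range of $\Delta_{\S^{n-1}}+(n-1)$, and thus is a linear combination of the densities $\sigma_{(A,B^n,\ldots,B^n)}$ with smooth bodies $A$. So, by Theorem~\ref{Knoerr}, $\Val_1^\infty$ consists exactly of the valuations $\int h_K\,d\nu$. Likewise, $\Val_{n-1}^\infty$ consists of the valuations $\int f\,dS_{n-1}(K)$ with smooth $f$.

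For a subspace $L$, let $\pi_{L,1}\nu$ be the image of $\norm{x|L}\nu(dx)$ under $\pr_L$. It is centered. For $L\neq\R^n$, its density at $v$ is the integral of $\nu(x)\langle x,v\rangle^{\dim L}$ over the half-sphere $\{x:\pr_Lx=v\}$, so it is smooth in $(L,v)$. From
\begin{equation}\label{eq:gamma}
\gamma(Jt)=J\gamma(t)+\tfrac{\ii}{2\pi}(J\log J)\,t,\qquad J>0,
\end{equation}
we obtain
\begin{equation}\label{eq:Cproj}
(\rC\nu)|_L\equiv\rC(\pi_{L,1}\nu).
\end{equation}

The next lemma is an integral form of a known computation; compare \cite{BernigHug,DS}.

\begin{lem}\label{Fourier_one}
Let $\nu\in C^\infty(\S^{n-1})$ be centered. Then $\FF$ maps $K\mapsto\int h_K\,d\nu$ to $K\mapsto\int\rC\nu\,dS_{n-1}(K)$. Consequently, for every family $\cA$ of $i\geq1$ smooth bodies,
\begin{equation}\label{eq:KSbeta}
\KS_{\beta_\cA}(E,\cdot)\equiv\rC\sigma^E_\cA,\qquad E\in\Gr_{n,i+1}.
\end{equation}
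\end{lem}

\begin{proof}
First, let $n=2$. The Fourier series of $\abs{\cos\theta}$ and the series $\log\abs{2\cos\theta}=\sum_{r\geq1}(-1)^{r-1}\cos(2r\theta)/r$ give
\[
\int_0^{2\pi}\gamma(\cos\theta)\,e^{\ii l\theta}\,d\theta=\frac{\ii^{\abs{l}}}{1-l^2},\qquad\abs{l}\neq1.
\]
Since $S_1(K,\cdot)=h_K''+h_K$, the claim follows from Theorem~\ref{Fourier}~(v).

For general $n$, write the Fourier transform as $\int f\,dS_{n-1}$, where $f$ is extended $1$-homogeneously. The restriction of $\int h_K\,d\nu$ to a plane $P$ is $\int h_K\,d(\pi_{P,1}\nu)$. By Theorem~\ref{Fourier}~(iii), \eqref{eq:push}, the planar case, and \eqref{eq:Cproj}, we get $f|_P\equiv(\rC\nu)|_P$. So $f-\rC\nu$ is linear on every plane, and hence linear. Applying this in $E$ to $\beta_\cA|_E=\FF\alpha^E_\cA$ yields \eqref{eq:KSbeta}.
\end{proof}

Since $\FF$ is bijective, $\rC$ maps the smooth centered functions onto the smooth functions modulo linear ones.

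\subsection{Crofton functions}

Representations of the type \eqref{eq:Crofton} occur in Alesker's construction of $\FF$ \cite{Alesker2011}; see also \cite{FH} for Crofton formulas of odd valuations. We give a short argument for the form that we need.

\begin{prop}\label{Crofton_exists}
Let $1\leq j\leq n-1$. Every $\psi\in\Val_j^\infty$ has a Crofton function. If $\psi$ is even, then it has an even one.
\end{prop}

\begin{proof}
By Theorem~\ref{Knoerr}, we may assume that $\psi=\alpha_{(A,\mathcal{E})}$ with a smooth body $A$ and a family $\mathcal{E}$ of ellipsoids. The valuation $\alpha_{\mathcal{E}}$ is smooth and even. By the Alesker--Bernstein theorem \cite{AB,Alesker2003}, it can therefore be written as $\alpha_{\mathcal{E}}(K)=\int\vol_L(K|L)\,c(L)\,dL$ with $c\in C^\infty(\Gr_{n,j+1})$. Hence,
\[
\psi(K)=(\Lambda_A\alpha_{\mathcal{E}})(K)=\int_{\Gr_{n,j+1}}c(L)\int_{\S(L)}h_A\,dS_j^L(K|L)\,dL.
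\]
Write $h_A\equiv\rC\nu$ with $\nu$ smooth and centered. By \eqref{eq:Cproj}, $m(L,\cdot)=c(L)\,\pi_{L,1}\nu$ is a Crofton function. If $\psi$ is even, then $m(L,-v)$ is a Crofton function as well, and we take the average.
\end{proof}

\section{Action on the Klain--Schneider function}\label{sec:action}

In this section, we prove Theorem~\ref{thmA}. We first make sense of the transforms that occur in it, and then treat the product and the convolution in turn.

\subsection{Radon--Hilbert transforms}

Let $F$ be a subspace of dimension at least two, $w\in\S(F)$, and $g$ a $1$-homogeneous function on $F$ that is smooth off the origin. Put
\[
D_t(y)=g(y-tw)-g(y+tw)-g(-tw)+g(tw),\qquad\ell(y)=\langle\nabla g(-w)-\nabla g(w),y\rangle,
\]
and define
\begin{equation}\label{eq:Hilbert}
(\rH_wg)(y)=\frac1\pi\int_0^\infty\big(D_t(y)-\one_{t>1}\,\ell(y)\big)\,\frac{dt}{t}.
\end{equation}
The terms subtracted from the usual integrand are affine in $y$. We have $\abs{D_t(y)}\leq C\norm{g}_{C^2}\min\{t,\norm{y}\}$, where the norm of $g$ is taken on $\S(F)$. For $t\geq2\norm{y}$, Taylor expansion at $\pm w$ gives $\abs{D_t(y)-\ell(y)}\leq C\norm{g}_{C^2}\norm{y}^2/t$. Hence,
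\begin{equation}\label{eq:Hbound}
\abs{(\rH_wg)(y)}\leq C\norm{g}_{C^2}\norm{y}\big(1+\big|\log\norm{y}\big|\big).
\end{equation}
Note that $\rH_{-w}=-\rH_w$, that $\rH_w$ annihilates linear functions, and that it commutes with restriction to subspaces containing $w$. The following identities are proved in Appendix~\ref{sec:appendix}.

\begin{lem}\label{Hilbert_lemma}
Let $F$, $w$, and $g$ be as above.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\nu\in C^\infty(\S(F))$ is centered, then $\rP_w\rC\nu\equiv\rC(\one_{w^+}\nu)$ on $F$.
\item If $J>0$, then, as functions of $y\in F\setminus\R w$,
\[
\int_\R\gamma(Js)\,\frac{d^2}{ds^2}g(y+sw)\,ds\equiv J\,(\rP_{-w}g)(y).
\]
\end{enumerate}
\end{lem}

Fix $i$ and $j$. For $m\in C^\infty(\Fl_{n,j+1})$ and $\zeta\in C^\infty(\Fl_{n,i+1})$, consider the integral in the applicable part of Theorem~\ref{thmA}, with $\zeta$ in place of $\KS_\varphi$. Its integrand is defined for almost all $(L,v)$. We denote by $\RT_m\zeta$ the function obtained by centering this integral in $u\in\S(E)$.

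\begin{prop}\label{Radon}
The transform $\RT_m$ has the following properties:
\begin{enumerate}[label=\upshape(\roman*)]
\item The integrals converge absolutely and $\norm{\RT_m\zeta}_\infty\leq C\norm{m}_\infty\norm{\zeta}_{C^2}$.
\item If $m$ is even, then the Hilbert transforms cancel and $\norm{\RT_m\zeta}_\infty\leq C\norm{m}_\infty\norm{\zeta}_\infty$.
\item For every smooth function $\phi$ on the target flag manifold, there is $\phi'\in C^\infty(\Fl_{n,i+1})$ such that $\int\phi\,\RT_m\zeta=\int\phi'\zeta$ for all smooth $\zeta$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i+j<n$, part (i) is immediate from \eqref{eq:Hbound}. For $i+j\geq n$, the vector $u_N\in E+N$ is orthogonal to $(E\cap u^\perp)+N$ and satisfies $\langle u_N,u\rangle=1$. This gives
\begin{equation}\label{eq:weight}
\norm{u_N}\geq1\qquad\text{and}\qquad[E,N]\norm{u_N}=[E\cap u^\perp,N]\leq1.
\end{equation}
So the integrand is bounded by $C\norm{m}_\infty\norm{\zeta}_{C^2}(1-\log[E,N])$. This is integrable because $[E,N]^2$ is a non-zero analytic function of $N$, and its integral does not depend on $E$.

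Replacing $v$ by $-v$ fixes $N$ and reverses $w$ and $z$. Together with \eqref{eq:weight}, this proves (ii).

For (iii), note that the trilinear form $B(\phi,m,\zeta)=\int\phi\,\RT_m\zeta$ is $\SO(n)$ invariant. Thus, for $X\in\mathfrak{so}(n)$,
\[
B(\phi,m,X\zeta)=-B(X\phi,m,\zeta)-B(\phi,Xm,\zeta).
\]
By iteration and (i), all derivatives of the distribution $B(\phi,m,\cdot)$ along $\mathfrak{so}(n)$ have order at most two. The Casimir operator is elliptic on the homogeneous space $\Fl_{n,i+1}$, so this distribution is smooth.
\end{proof}

For continuous $\zeta$, part (iii) defines $\RT_m\zeta$ as a distribution that depends continuously on $\zeta$. This is the meaning of the last sentence of Theorem~\ref{thmA}. Since $\Val_i^\infty$ is dense in $\Val_i$, parts (ii) and (iii) reduce Theorem~\ref{thmA} to smooth $\varphi$.

For smooth $\varphi$, multiplication by $\varphi$ is bounded on $\Val$ and therefore commutes with the integral in \eqref{eq:Crofton}. So, for each $E$, it suffices to prove the formulas for almost every fixed $L$, with $\psi^L$ in place of $\psi$ and with the integral taken over $v\in\S(L)$ only.

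\subsection{The product}

We now prove Theorem~\ref{thmA}~(i).

\begin{thm}\label{product}
Let $i,j\geq1$, $i+j<n$, and $\varphi\in\Val_i^\infty$. If $m$ is a Crofton function of $\psi\in\Val_j^\infty$, then $\KS_{\varphi\cdot\psi}=\RT_m\KS_\varphi$.
\end{thm}

\begin{proof}
Fix $E\in\Gr_{n,i+j+1}$ and $L\in\Gr_{n,j+1}$ such that $p=p_E|_L$ is injective. By linearity, we may assume that $\varphi=\beta_\cA$ and $m(L,\cdot)=\sigma^L_\cB$, where $\cA$ and $\cB$ are families of $i$ and $j$ smooth bodies. Then $\psi^L(K)=\beta_\cB(K|L)$ by \eqref{eq:KSbeta}.

Let $g_t=p_L+t\,p_{L^\perp}$. By \eqref{eq:beta}, the valuations $\beta_{g_t\cB}=\beta_\cB\circ g_t$ converge to $\psi^L$ in $\Val$ as $t\to0^+$, and $\varphi\cdot\beta_{g_t\cB}=\beta_{(\cA,g_t\cB)}$. Hence \eqref{eq:KSbeta} and the weak continuity of mixed area measures yield
\begin{equation}\label{eq:prod1}
\KS_{\varphi\cdot\psi^L}(E,\cdot)\equiv\rC\sigma^E_{(\cA,\cB|L)}.
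\end{equation}

We apply Theorem~\ref{lifting} to the subspace $L'=pL$ of $E$ and the family $p(\cB|L)$. For $v\in\S(L)$, let $v'\in\S(L')$ be the direction of $p^{-T}v$. The number $\abs{\det p}\norm{p^{-T}v}$ is the Jacobian of $p$ on $L\cap v^\perp=N^\perp$, which equals $[E,N]$. So, by \eqref{eq:linear}, $\sigma^{L'}_{p(\cB|L)}$ is the image of $[E,N]\,m(L,v)\,dv$ under $v\mapsto v'$.

Next, $v'|L$ is a positive multiple of $v$, and $E\cap L'^\perp=E\cap L^\perp$. It follows that $(E\cap L'^\perp)\vee v'=E\cap N$ and $v'=\pr_{E\cap N}v=w$. Therefore,
\begin{equation}\label{eq:prod2}
\sigma^E_{(\cA,\cB|L)}=\int_{\S(L)}[E,N]\ \one_{w^+}\,\sigma_\cA^{E\cap N}\ m(L,v)\,dv.
\end{equation}
Finally, for $F=E\cap N$, Lemma~\ref{Hilbert_lemma}~(i) and \eqref{eq:KSbeta} show that, as functions of $u\in E$,
\[
\rC(\one_{w^+}\sigma^F_\cA)(u)=\rC(\one_{w^+}\sigma^F_\cA)(u|F)\equiv[\rP_w\KS_\varphi(F,\cdot)](u|F).
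\]
Inserting \eqref{eq:prod2} into \eqref{eq:prod1} completes the proof.
\end{proof}

\subsection{The convolution}

It remains to prove Theorem~\ref{thmA}~(ii).

\begin{thm}\label{convolution}
Let $1\leq i,j\leq n-1$, $i+j\geq n$, and $\varphi\in\Val_i^\infty$. If $m$ is a Crofton function of $\psi\in\Val_j^\infty$, then $\KS_{\varphi\ast\psi}=\RT_m\KS_\varphi$.
\end{thm}

\begin{proof}
We may assume that $\varphi=\alpha_\cA$ with a family $\cA$ of $n-i$ smooth bodies.

\emph{Step 1: $j=n-1$.} Here $L=\R^n$, $N=\R v$, and $\dim E=i$. Moreover, $\psi=\int f\,dS_{n-1}$ with $f=\rC m$. We prove the formula for all $u\in E\setminus\{o\}$, since Step~2 needs this.

We have
\[
(\varphi\ast\psi)(K)=\frac{1}{(i-1)!}\int f\,d\sigma_{(\cA,K^{[i-1]})}.
\]
Indeed, for $f=h_A$ both sides equal $\alpha_{(\cA,A)}(K)$. By Theorem~\ref{lifting},
\[
\KS_{\varphi\ast\psi}(E,u)\equiv\norm{u}\int_{u^+}f\,d\sigma^W_\cA,\qquad W=E^\perp\vee u.
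\]
For $x\in u^+$, put $\lambda(x)=\langle x,u\rangle/\norm{u}^2$. Since $f$ is $1$-homogeneous,
\[
f(x)=\int_{\S^{n-1}}\gamma_v(x)\,m(v)\,dv,\qquad\gamma_v(x)=\lambda(x)\,\gamma\Big(\frac{\langle x,v\rangle}{\lambda(x)}\Big).
\]
On the sphere, $\abs{\gamma_v}\leq C(1+\abs{\log\lambda})$. So Fubini's theorem gives
\begin{equation}\label{eq:conv1}
\KS_{\varphi\ast\psi}(E,u)\equiv\int_{\S^{n-1}}I(u,v)\,m(v)\,dv,\qquad I(u,v)=\norm{u}\int_{u^+}\gamma_v\,d\sigma^W_\cA.
\end{equation}

Fix $v\notin E$, and let $z=\pr_{E^\perp}v$, $P=\R u+\R z$, and $g=\KS_\varphi(E+N,\cdot)$. On $W\cap u^+$, the function $\gamma_v$ is $1$-homogeneous and depends only on $x|P$. Since $P\oplus W^\perp=E+N$, formula \eqref{eq:push} shows that for all $K\in\K(P)$,
\[
\int h_K\,d\sigma^W_\cA=(p_{W\ast}\varphi)(K)=\int_{\S(P)}g\,dS_1^P(K)=\int_{\S(P)}h_K\,(g''+g)\,d\theta,
\]
where the derivatives are taken along the circle. Hence $\pi_{P,1}\sigma^W_\cA=(g''+g)\,d\theta$. We parametrize the half-circle $\S(P)\cap u^+$ by the line $u+\R z$, on which $\lambda=1$. Substituting $s=\norm{u}\tan\theta$, we find
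\[
I(u,v)=\int_\R\gamma(\langle u+sz,v\rangle)\,\frac{d^2}{ds^2}g(u+sz)\,ds.
\]
This line meets $v^\perp$ in $u_N$, and $\langle z,v\rangle=[E,N]$. After a shift of $s$, Lemma~\ref{Hilbert_lemma}~(ii) shows that $I(u,v)$ differs from $[E,N](\rP_{-z}g)(u_N)$ by a linear function of $u_N$. Since $g$ and $z$ do not depend on $u$ and $u\mapsto u_N$ is linear, the difference is linear in $u$. Together with \eqref{eq:conv1}, this proves the claim.

\emph{Step 2: general $j$.} Fix $E\in\Gr_{n,i+j-n+1}$ and $L$ such that $p=p_L|_E$ is injective, and put $E'=pE$. By \eqref{eq:mult},
\[
(\varphi\ast\psi^L)(K)=\eta(K|L),\qquad\text{where }\eta=\alpha^L_\cA\ast(\psi^L|_L).
\]
Thus, by \eqref{eq:linear},
\[
\KS_{\varphi\ast\psi^L}(E,u)\equiv[E,L^\perp]\,\KS_\eta(E',u'),
\]
where $u'=p^{-T}u$ is the vector in $E'$ with $u'|E=u$.

The valuation $\psi^L|_L$ has codegree one in $L$, so Step~1 applies to $\eta$. It remains to identify the terms. By \eqref{eq:push}, the Klain--Schneider function of $\alpha^L_\cA=p_{L\ast}\varphi$ on $E'\vee v$ is the restriction of $\KS_\varphi(E+N,\cdot)$, up to a linear function. The direction $z$ is the same, because $L\cap E'^\perp=L\cap E^\perp$. The vector in $(E'\vee v)\cap v^\perp$ that projects to $u'$ lies in $(E+N)\cap N^\perp$ and projects to $u$ in $E$, so it equals $u_N$. Finally, $[E,L^\perp][E',\R v]=[E,N]$. This is the desired formula for $\psi^L$.
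\end{proof}

\begin{rem}
Let $\kappa_{n-1}$ be the volume of $B^{n-1}$. The constants $1/\pi$ and $2/\kappa_{n-1}$ are Crofton functions of the mean width and of the surface area, respectively. With these choices, Theorem~\ref{thmA} reduces to the formulas for $\LL$ and $\Lambda$ in \cite{BHO}; for $\Lambda$, one uses \eqref{eq:weight}.
\end{rem}

\section{Measure kernels}\label{sec:measure}

In this section, we prove Theorem~\ref{thmB}. Recall that the Klain function $\Kl_\varphi$ of an even $\varphi\in\Val_i$ is defined by $\varphi|_F=\Kl_\varphi(F)\vol_F$ for $F\in\Gr_{n,i}$. It satisfies $\KS_\varphi(E,u)=\frac12\Kl_\varphi(E\cap u^\perp)$. The obstruction comes from the following observation.

\begin{lem}\label{zonoid}
Let $X$ be an $i$-dimensional Euclidean space and $\mu$ a finite complex measure on $\Gr_{n,i}$. For linear maps $R:\R^n\to X$, set $c(R)=\int\abs{\det(R|_F)}\,\mu(dF)$. Then the one-sided directional derivatives $c'(R;Z)$ exist, and $c'(R;Z)-c'(R;-Z)$ is linear in $Z$.
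\end{lem}

\begin{proof}
For a real polynomial $q$, the derivative of $\abs{q}$ at $R$ in direction $Z$ is $\sgn q(R)\,dq_R(Z)$ if $q(R)\neq0$, and $\abs{dq_R(Z)}$ otherwise. The claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(c)$\Rightarrow$(a). For even $\psi$, use Theorem~\ref{thmA} and Proposition~\ref{Radon}~(ii). For $i=n-1$, we have $\varphi=\int\KS_\varphi\,dS_{n-1}$, so $\norm{\varphi}\leq C\norm{\KS_\varphi}_\infty$. For $i+j=n$, the function $\KS_{\rT\varphi}$ is constant, and we use Proposition~\ref{Radon}~(iii) with $\phi=1$.

(a)$\Rightarrow$(b). This follows from the Hahn--Banach and Riesz representation theorems.

(b)$\Rightarrow$(c). Assume (b), $i\leq n-2$, and $i+j\neq n$. We show that the odd part $\psi^-$ of $\psi$ vanishes. Let $P$ be a polytope whose dimension exceeds the degree of $\rT\varphi$ by one. Then $(\rT\varphi)(P)$ is a finite linear combination of values of $\KS_{\rT\varphi}$. So there is a measure $\mu$ on $\Gr_{n,i}$ with $(\rT\varphi)(P)=\int\Kl_\varphi\,d\mu$ for all even $\varphi$. The valuation $\varphi_R(K)=\vol_X(RK)$ is even and has Klain function $\abs{\det(R|_F)}$. Hence Lemma~\ref{zonoid} applies to
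\[
c(R)=(\rT\varphi_R)(P).
\]

\emph{Case $i+j<n$.} Let $M\in\Gr_{n,j+1}$ be arbitrary. Choose a unit vector $u\perp M$, put $U=M\vee u$, and choose a subspace $G\perp U$ of dimension $i-1$. Let $Q$ be a unit cube in $G$. Let $\Sigma$ be a full-dimensional simplex in $U$ with facet normals $u_0=u,u_1,\ldots,u_{j+1}$ and facet volumes $a_0,\ldots,a_{j+1}$. We take $P=Q+\Sigma$, $X=G\times\R$, and $R_yx=(x|G,\langle x,y\rangle)$ for $y\in U\setminus\{o\}$.

By \eqref{eq:mult} and Fubini's theorem, $(\varphi_R\cdot\psi)(K)=\int_X\psi(K\cap R^{-1}\xi)\,d\xi$ for surjective $R$. The facets of a generic section of $\Sigma$ are sections of its facets. Integrating their volumes as in the proof of \cite[Theorem~3.6]{BHO}, we obtain
\[
c(R_y)=\int_\R\psi\big(\Sigma\cap\{\langle\cdot,y\rangle=s\}\big)\,ds=\norm{y}\sum_{l=0}^{j+1}a_l\,\KS_\psi(U\cap y^\perp,u_l|y^\perp).
\]
The terms with $l\geq1$ are smooth near $y=u$, since $u_l\neq\pm u$. For $y=u+t\xi$ with $\xi\in M$, we have $u|y^\perp=-t\xi+O(t^2)$. So the directional derivative at $y=u$ in direction $\xi$ is $a_0\KS_\psi(M,-\xi)$ plus a linear function of $\xi$. By Lemma~\ref{zonoid}, the odd part of $\KS_\psi(M,\cdot)$ is linear, and thus zero. As $M$ was arbitrary, $\psi^-=0$.

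\emph{Case $i+j>n$.} Put $k=n-j$, so that $1\leq k\leq i-1$, and let $M\in\Gr_{n,k+1}$ be arbitrary. Since $i+2\leq n$, there are orthogonal subspaces $G$ and $Y$ of $M^\perp$ with dimensions $i-k-1$ and $2$. Let $Q$ be a unit cube in $G$ and $\Delta$ a triangle in $Y$. We take $P=Q+\Delta$, $X=G\oplus M$, and $R_t=p_X+tZp_Y$, where $Z:Y\to M$ is linear.

Suppose for a moment that $\psi=\alpha_\cB$. We expand the mixed volume in $t$, use $\dim Q<i-k$, and apply the reduction formula \cite[Theorem~5.3.1]{Schneider2014}. This gives
\begin{align*}
c(R_t)&=\frac{i!}{(i-k)!}\,V^X\big((Q+tZ\Delta)^{[i-k]},R_t\cB\big)\\
&=t\,\frac{i!}{(i-k-1)!}\,V^X\big(Q^{[i-k-1]},Z\Delta,\cB|X\big)+o(t)=t\,\alpha^M_\cB(Z\Delta)+o(t).
\end{align*}
By Theorem~\ref{Knoerr}, $c(R_t)=t\,(p_{M\ast}\psi)(Z\Delta)+o(t)$ for every smooth $\psi$.

Let $\eta=p_{M\ast}\psi^-$, an odd valuation of degree one on $M$. By Lemma~\ref{zonoid}, $\eta(Z\Delta)$ is linear in $Z$. It vanishes if $Z$ has rank one, because then $Z\Delta$ is a segment. Such maps span the space of all $Z$, so $\eta$ vanishes on all triangles and segments in $M$. By dissection and continuity, it vanishes on all planar bodies. Hence $\KS_\eta=0$, and so $\eta=0$. By Theorem~\ref{Fourier}~(i) and~(iii), the $k$-homogeneous valuation $\FF\psi^-$ vanishes on every $M\in\Gr_{n,k+1}$. Therefore $\psi^-=0$.

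\emph{Odd valuations $\varphi$.} It suffices to prove (a) for smooth, odd $\varphi$, odd $\psi$, and $i+j\neq n$. Then $\rT\varphi$ is even, and we have to bound its Klain function. We have $\Kl_{\rT\varphi}(F)=\varphi'\ast\psi'$ with
\[
(\varphi',\psi')=(\varphi|_F,-\psi|_F)\ \text{ if } i+j<n,\qquad(\varphi',\psi')=(p_{F^\perp\ast}\varphi,\,p_{F^\perp\ast}\psi)\ \text{ if } i+j>n.
\]
In both cases, $\varphi'$ and $\psi'$ have complementary degrees, and $\norm{\KS_{\varphi'}}_\infty\leq C\norm{\KS_\varphi}_\infty$; in the second case, this follows from \eqref{eq:push}. By the case $i+j=n$, the seminorm
\[
\psi'\mapsto\sup\{\abs{\varphi'\ast\psi'}:\varphi'\text{ smooth},\ \norm{\KS_{\varphi'}}_\infty\leq1\}
\]
is finite. Being lower semicontinuous on a Fr\'echet space, it is continuous. For fixed $F$, it is thus bounded on the compact set of those $\psi'$ that arise from rotations of $\psi$. This gives a bound that is uniform in $F$.
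\end{proof}

\section{Action on the generating function}\label{sec:Minkowski}

In this section, we prove Theorem~\ref{thmC}. By \cite{BPSW} (see also \cite[Section~5.1]{BHO}), convolution with $\rho_i$ multiplies spherical harmonics of degree $l\neq1$ by
\[
c_{n,i}\,\frac{\Gamma(\frac{l+i}{2})\Gamma(\frac{l+n-i-1}{2})}{\Gamma(\frac{l+i+1}{2})\Gamma(\frac{l+n-i}{2})},\qquad c_{n,i}>0.
\]
We also use Bochner's formula \cite[Chapter~IV, \S4]{SteinWeiss}. If $Y_l$ is a spherical harmonic of degree $l$, extended $0$-homogeneously, and $0<a<n$, then
\begin{equation}\label{eq:Bochner}
\big(\norm{x}^{-a}Y_l\big)^{\wedge}=(-\ii)^l\,\pi^{\frac n2}\,2^{n-a}\,\frac{\Gamma(\frac{l+n-a}{2})}{\Gamma(\frac{l+a}{2})}\,\norm{\xi}^{a-n}Y_l.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The product of the multipliers of $\rho_i,\ldots,\rho_{i+k-1}$ telescopes. So, up to a positive factor independent of $l$, the multipliers of $\LL^k$ are
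\begin{equation}\label{eq:multipliers}
\frac{\Gamma(\frac{l+i}{2})\Gamma(\frac{l+n-i-k}{2})}{\Gamma(\frac{l+i+k}{2})\Gamma(\frac{l+n-i}{2})},\qquad l\neq1.
\end{equation}
On the other hand, the substitution $r\mapsto1/r$ and polar coordinates show that for $u\in\S^{n-1}$,
\[
\int_{\S^{n-1}}\rho_{i,k}(\langle u,v\rangle)\,Y_l(v)\,dv=\int_{\R^n}\norm{u-x}^{k-n}\norm{x}^{-i-k}\,Y_l(x)\,dx.
\]
The right hand side converges absolutely since $k<i+k<n$. In particular, the kernel is integrable on the sphere. Up to a positive constant, the right hand side is the Riesz potential of order $k$ of $\norm{x}^{-i-k}Y_l$, which multiplies the Fourier transform by $\norm{\xi}^{-k}$. Applying \eqref{eq:Bochner} with $a=i+k$ and with $a=i$ yields the multipliers \eqref{eq:multipliers}, again up to a positive factor independent of $l$. Since $f_\Phi$ is centered, the formula for $f_{\LL^k\Phi}$ follows.

Let $q(r,t)=(1-2rt+r^2)^{-(n-k)/2}$. The integral defining $\rho_{i,k}$ is analytic for $t<1$, and all $t$-derivatives of $q$ are positive there. Finally, with $\vartheta=r\partial_r$, a direct computation gives
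\[
(1-t^2)\,\partial_t^2q-(n-k+1)\,t\,\partial_tq+\vartheta(\vartheta+n-k)\,q=0.
\]
We integrate this against $r^{i-1}dr$. Integration by parts replaces $\vartheta$ by $-i$, without boundary terms because $0<i<n-k$. This proves \eqref{eq:ODE}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{Hilbert_lemma}}\label{sec:appendix}

\begin{proof}[Proof of \textup{(i)}]
We first compute the regularized Hilbert transform of $\gamma$. Put
\[
d(a,s)=\gamma(a-s)-\gamma(a+s)-\gamma(-s)+\gamma(s),\qquad I_S(a)=\frac1\pi\int_0^Sd(a,s)\,\frac{ds}{s}.
\]
Locally uniformly in $a$, we have $d(a,s)=O(s\abs{\log s})$ as $s\to0^+$ and $d(a,s)=-\frac a2+O(\frac1s)$ as $s\to\infty$. So the limit
\[
I(a)=\lim_{S\to\infty}\Big(I_S(a)+\frac{a}{2\pi}\log S\Big)
\]
exists, and the expression in brackets is $O(1+\log^+\frac1S)$ for all $S>0$. By \eqref{eq:gamma}, $d$ is $1$-homogeneous in $(a,s)$, whence
\[
I(a)=\abs{a}\,I(\sgn a)+\frac{a}{2\pi}\log\abs{a}.
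\]
Moreover,
\[
I(1)+I(-1)=\frac{\ii}{\pi^2}\int_0^\infty\Big(\frac1s\log\frac{\abs{1-s}}{1+s}-\log\abs{1-s^{-2}}\Big)ds=\frac{\ii}{\pi^2}\Big(-\frac{\pi^2}{2}-0\Big)=-\frac{\ii}{2}.
\]
Therefore $I\equiv-\ii\gamma$.

Now let $g=\rC\nu$, and abbreviate $a=\langle x,y\rangle$ and $b=\langle x,w\rangle$. By Fubini's theorem and the substitution $s=t\abs{b}$,
\[
\frac1\pi\int_0^RD_t(y)\,\frac{dt}{t}=\int_{\S(F)}\sgn(b)\,I_{R\abs{b}}(a)\,\nu(dx).
\]
As $R\to\infty$, the left hand side is $(\rH_wg)(y)+\frac1\pi\ell(y)\log R+o(1)$. Since $\log\abs{b}$ is integrable, dominated convergence shows that the right hand side is
\[
\int_{\S(F)}\sgn(b)\Big(I(a)-\frac{a}{2\pi}\log\abs{b}-\frac{a}{2\pi}\log R\Big)\nu(dx)+o(1).
\]
Comparing the constant terms gives $\ii\,\rH_wg\equiv\rC(\sgn\langle\cdot,w\rangle\,\nu)$, which is the claim.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $G(s)=g(y+sw)$. By homogeneity,
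\[
G(s)=\abs{s}\,g(\pm w)+\langle\nabla g(\pm w),y\rangle+O(\abs{s}^{-1})\qquad\text{as } s\to\pm\infty,
\]
and this expansion may be differentiated. Note that $D_0(y)=0$, that $D_s(y)\to\ell(y)$ as $s\to\infty$, and that $\partial_s^2D_s(y)=G''(-s)-G''(s)$. Integrating by parts twice on $(0,\infty)$, we obtain
\begin{align*}
\int_\R s\,G''(s)\,ds&=\ell(y),\\
\int_\R\abs{s}\,G''(s)\,ds&=2g(y)-\langle\nabla g(w)+\nabla g(-w),y\rangle,\\
\int_\R s\log\abs{s}\,G''(s)\,ds&=\ell(y)-\pi(\rH_wg)(y).
\end{align*}
The last two identities give $\int\gamma(s)G''(s)\,ds\equiv\frac12(g-\ii\,\rH_wg)(y)=(\rP_{-w}g)(y)$. The case of general $J$ follows from the first identity and \eqref{eq:gamma}.
\end{proof}

\end{document}
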